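\documentclass[11pt,british]{amsart}
\usepackage{babel,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\grad}{grad}

\title[Recurrence of non-isotropic conjugate points]{Recurrence of non-isotropic conjugate points on compact homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

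\begin{document}

\begin{abstract}
Gonz\'alez-D\'avila and Naveira proved Chavel's conjecture: every non-symmetric simply connected rank one normal homogeneous space has a non-isotropic conjugate point. Let $M$ be a compact homogeneous Riemannian manifold which is not locally symmetric. If $M$ is a geodesic orbit space, for instance a normal homogeneous space of any rank, we show that non-isotropic conjugate points occur with bounded gaps along almost every geodesic. For conjugate points which are not strictly isotropic this holds with no assumption on the metric. In non-negative curvature it holds for them along every geodesic which is not tangent to the symmetric de Rham factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma$ be a geodesic of a homogeneous Riemannian manifold $M$. A Jacobi field along $\gamma$ is \emph{isotropic} if it extends to a Killing vector field of $M$. A point $\gamma(t)$, $t>0$, conjugate to $\gamma(0)$ is \emph{isotropic} if some non-zero Jacobi field with zeros at $0$ and $t$ is isotropic, and \emph{strictly isotropic} if all of them are. Symmetric spaces have only strictly isotropic conjugate points \cite{BS}. Chavel \cite{Ch1,Ch2} found non-isotropic ones on several of Berger's positively curved spaces and conjectured the following converse, which was proved by Gonz\'alez-D\'avila and Naveira \cite{GN}:

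\smallskip
\emph{A simply connected normal homogeneous space of rank one having only isotropic conjugate points is symmetric.}
\smallskip

Their proof goes through the classification of these spaces, and it finds the non-isotropic conjugate points on special geodesics.

Ziller \cite{Zi} conjectured that a naturally reductive space is locally symmetric under the stronger assumption that all its conjugate points are strictly isotropic. This was confirmed in dimension at most five \cite{GS}, for compact $3$-symmetric spaces \cite{GD} and, in Gorodski's preprint \cite{Go}, for normal homogeneous spaces. Related results on variationally complete and polar actions are in \cite{LT,DDK}. In these characterizations the hypothesis concerns all geodesics, so a non-symmetric space is only shown to have some conjugate point at which it fails.

Our purpose is to remove the restrictions of rank and normality from Chavel's conjecture, and to show that the hypothesis fails repeatedly along almost every geodesic. We say that conjugate points of a given kind occur \emph{with bounded gaps} along $\gamma$ if, for some $\ell>0$, every interval of length $\ell$ in $]0,\infty[$ contains a $t$ such that $\gamma(t)$ is a conjugate point to $\gamma(0)$ of that kind. ``Almost every geodesic'' refers to the Lebesgue measure on the initial vectors at a point. A \emph{geodesic orbit space} is a connected Riemannian manifold whose geodesics are all orbits of one-parameter groups of isometries. Naturally reductive spaces, and so normal homogeneous spaces, are examples.

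\begin{theorem}\label{A}
Let $M$ be a compact geodesic orbit space which is not locally symmetric. Then, along almost every geodesic, non-isotropic conjugate points of multiplicity one occur with bounded gaps.
\end{theorem}

So Chavel's conjecture holds in every rank. Moreover, its hypothesis is needed only on a set of geodesics of positive measure, and on each of them only outside a set of conjugate points of density zero. For strict isotropy we allow every homogeneous metric.

\begin{theorem}\label{B}
Let $M$ be a compact homogeneous Riemannian manifold which is not locally symmetric. Then, along almost every geodesic, conjugate points which are not strictly isotropic occur with bounded gaps.
\end{theorem}

In non-negative curvature, hence on all compact normal homogeneous spaces, we determine the exceptional geodesics. Denote by $M_s$ the product of the Euclidean and the symmetric de Rham factors of the universal covering $\tilde M$.

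\begin{theorem}\label{Cthm}
Let $M$ be a compact homogeneous Riemannian manifold of non-negative sectional curvature. Along every geodesic whose lift is not tangent to $M_s$, conjugate points which are not strictly isotropic occur with bounded gaps. If $M$ is simply connected, the remaining geodesics have only strictly isotropic conjugate points.
\end{theorem}

In particular:

\smallskip
\emph{A compact, locally irreducible normal homogeneous space is locally symmetric as soon as one of its geodesics has only strictly isotropic conjugate points.}
\smallskip

In \cite{GN} a conjugate point which is not strictly isotropic is found on every geodesic of the non-symmetric normal homogeneous spheres and projective spaces, and on some geodesics of $B^{13}$ and $W^7$. Theorem \ref{Cthm} covers all geodesics of $B^7$, $B^{13}$ and $W^7$.

Examples \ref{ex1} and \ref{ex2} show that ``almost every'' cannot be replaced by ``every'' in Theorems \ref{A} and \ref{B}, even for irreducible spaces, and that Theorem \ref{Cthm} needs its curvature assumption. Theorem \ref{B} fails without compactness, since there are non-symmetric homogeneous spaces of negative curvature \cite{He}. We do not know whether Theorem \ref{A} extends to all compact homogeneous metrics.

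The main tool is Wilking's transversal Jacobi equation \cite{Wi}, with the index theory given for it by Lytchak \cite{Ly}. It was applied to variational completeness in \cite{LT}. We use it to turn long gaps into parallel Jacobi fields, and these restrict the holonomy group.

\section{Compact homogeneous spaces and isotropic Jacobi fields}

Let $M=G/K$ be a compact connected homogeneous Riemannian manifold of dimension $n$, with metric $\langle\cdot,\cdot\rangle$. Here $G$ is the identity component of the isometry group and $K$ is the isotropy group at $o$. The metric is real analytic. Fix an $\Ad(G)$-invariant inner product $(\cdot,\cdot)$ on $\fg$ and put $\fm=\fk^\perp$. Let $X^*$ be the Killing field of $X\in\fg$.

The \emph{momentum} $\mu\colon TM\to\fg$ is defined by $(\mu(w),X)=\langle w,X^*\rangle$. It is equivariant, it is linear and injective on each tangent space, and it is constant along geodesics. We identify $T_oM$ with $\fm$ by means of $\mu$, so that
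\[
\langle\xi,X^*_o\rangle=(\xi,X),\qquad \xi\in\fm,\ X\in\fg .
\]
The symbol $|\xi|$ always denotes the Riemannian length. We write $\gamma_u$ for the geodesic with initial vector $u\in\fm$, and $\Exp u=\gamma_u(1)$.

The $2n$-dimensional space of Jacobi fields along $\gamma=\gamma_u$, $u\ne0$, carries the symplectic form $\omega(J_1,J_2)=\langle J_1',J_2\rangle-\langle J_1,J_2'\rangle$. A subspace $E$ is \emph{null} if it is contained in its $\omega$-orthogonal $E^\omega$, and \emph{Lagrangian} if $E=E^\omega$. Let $J_\xi$ be the Jacobi field with $J_\xi(0)=0$ and $J_\xi'(0)=\xi$, and let $L$ be the Lagrangian $\{J_\xi\mid\xi\in\fm\}$. Killing fields restrict to bounded Jacobi fields, and
\begin{equation}\label{omega}
\omega(J_\xi,X^*)=(\xi,X),\qquad \omega(X^*,Y^*)=-(u,[X,Y]),\qquad A^*=J_{[A,u]}
\end{equation}
for $X,Y\in\fg$ and $A\in\fk$. The isotropic fields in $L$ form the subspace $W_\fk=\{A^*\mid A\in\fk\}$.

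\begin{lemma}\label{orbit}
We have $\gamma_u(t)=(\exp tX)o$ if and only if $X^*_o=u$ and $[X,u]=0$.
\end{lemma}

\begin{proof}
If the orbit is $\gamma_u$, its momentum $\Ad(\exp tX)u$ is constant. Conversely, the two conditions give $\langle\nabla_uX^*,Y_o^*\rangle=\omega(X^*,Y^*)=0$ for all $Y\in\fg$. So the orbit has zero acceleration at $o$, and hence everywhere.
\end{proof}

For a null subspace $E$ put $E^t=\{J\in E\mid J(t)=0\}$. This is zero outside a discrete set of times. For a compact interval $I$ put $\ind_E(I)=\sum_{t\in I}\dim E^t$. We need four known facts.

\begin{enumerate}
\item[(J1)] \cite[Proposition 4.1]{Ly} For Lagrangians $\Lambda_1$ and $\Lambda_2$,
\[
\ind_{\Lambda_1}(I)-\ind_{\Lambda_2}(I)\le n-\dim(\Lambda_1\cap\Lambda_2).
\]
\item[(J2)] \cite[Proposition 1.4]{Ly} Let null subspaces $E_j$ converge to $E$, where $E^t=0$ at the endpoints of $I$. Then $\ind_{E_j}(I)\le\ind_E(I)$ for large $j$, with equality for Lagrangians.
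\item[(J3)] \cite[Theorem 9]{Wi}, \cite[Section 3]{Ly} Let $W$ be null. The orthogonal complements of $\{J(t)\mid J\in W\}\oplus\{J'(t)\mid J\in W^t\}$ form a smooth bundle $\mathcal H$ along $\gamma$. The orthogonal projection $J\mapsto\bar J$ onto $\mathcal H$ identifies $W^\omega/W$ with the space of solutions of an equation
\[
\bar J''+\tilde R\bar J=0,
\]
where derivatives are taken in $\mathcal H$. The operator $\tilde R$ is symmetric, and $\langle\tilde Ry,y\rangle\ge\langle R(y,\gamma')\gamma',y\rangle$. The identification preserves $\omega$. If $\Lambda\supset W$ is Lagrangian, then $\dim\bar\Lambda^t=\dim\Lambda^t-\dim W^t$.
\item[(J4)] \cite[Corollary 10]{Wi} In non-negative curvature, a Lagrangian containing $\gamma'$ is the direct sum of the space of its parallel fields and the span of its fields having a zero.
\end{enumerate}

We shall also use two facts about holonomy.
\begin{enumerate}
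\item[(H1)] \cite{Ko} The Lie algebra generated by the endomorphisms $(\nabla X^*)_o$, $X\in\fg$, contains the holonomy algebra.
\item[(H2)] (Berger and Simons \cite{Si}) The holonomy group of a complete, simply connected, irreducible, non-symmetric manifold is transitive on the unit sphere.
\end{enumerate}

\begin{definition}
A subspace $W\subset L$ is \emph{almost complete} if $]0,\infty[$ contains arbitrarily long intervals on which $L^t=W^t$.
\end{definition}

Thus $W_\fk$ is almost complete exactly when the conjugate points which are not strictly isotropic fail to occur with bounded gaps. The next lemma is a variant of the Riccati argument of Hopf and Green \cite{Gr}.

\begin{lemma}\label{green}
If $W$ is almost complete, the bounded fields in $W^\omega$ form a null subspace.
\end{lemma}

\begin{proof}
Let $J_1,J_2\in W^\omega$ with $|J_j|\le1$, and choose $c>0$ with $\tilde R\ge-c^2$. Let $[a,b]$, $b-a>4$, be an interval on which $L^t=W^t$. By (J3), no non-zero element of $\bar L$ vanishes on $[a,b]$. So the relation $\bar J'=S\bar J$, $J\in L$, defines there a symmetric operator with $S'+S^2+\tilde R=0$. Riccati comparison, forwards from $a$ and backwards from $b$, gives $\|S\|\le c_1:=c\coth c$ on $[a+1,b-1]$.

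Put $D_j=\bar J_j'-S\bar J_j$. Then $D_j'=-SD_j$, and hence $\langle\bar J_j,D_j\rangle'=|D_j|^2$. By the mean value theorem, each of the intervals $[a+1,a+2]$ and $[b-2,b-1]$ contains a point where $|\langle\bar J_j,\bar J_j'\rangle|\le\frac12$. Therefore
\[
\int_{a+2}^{b-2}|D_j|^2\,dt\le1+2c_1 .
\]
Since $\omega(J_1,J_2)=\langle D_1,\bar J_2\rangle-\langle\bar J_1,D_2\rangle$, we obtain
\[
(b-a-4)\,\omega(J_1,J_2)^2\le4(1+2c_1).
\]
Now let $b-a$ tend to infinity.
\end{proof}

Suppose that $\gamma(t)=(\exp tX)o$. Then $(\Phi_\tau J)(t)=(\exp(-\tau X))_*J(t+\tau)$ defines a one-parameter group of symplectic transformations. It preserves the supremum norm on the finite-dimensional space $\mathcal B$ of bounded Jacobi fields, so $\Phi_\tau|_{\mathcal B}$ has compact closure. This has two consequences. First, $\langle J_1,J_2\rangle$ is a trigonometric polynomial, with real frequencies, for $J_1,J_2\in\mathcal B$. Second, the times $\tau$ at which $\Phi_\tau|_{\mathcal B}$ lies in a given neighbourhood of the identity meet every sufficiently long interval.

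\begin{lemma}\label{recur}
Let $\gamma$ be an orbit, let $W$ be almost complete, and let $\Lambda\supset W$ be a Lagrangian of bounded fields. Then $\Lambda^t=W^t$ for all $t\in\R$.
\end{lemma}

\begin{proof}
Otherwise $\ind_\Lambda(I)>\ind_W(I)$ for a compact interval $I$ at whose endpoints $\Lambda^t=0$. If $\Phi_\tau|_{\mathcal B}$ is close to the identity, (J2) gives
\[
\ind_\Lambda(I+\tau)=\ind_{\Phi_\tau\Lambda}(I)=\ind_\Lambda(I)>\ind_W(I)\ge\ind_{\Phi_\tau W}(I)=\ind_W(I+\tau).
\]
Every sufficiently long interval contains $n+1$ disjoint translates of this kind. On it $\ind_\Lambda-\ind_W>n$, and so $\ind_L>\ind_W$ by (J1). This contradicts almost completeness.
\end{proof}

\begin{proposition}\label{strict}
If $W_\fk$ is almost complete, then $\gamma$ is an orbit of a one-parameter subgroup of $G$. Moreover, there is a Lagrangian $\Lambda$ containing $W_\fk$ and $\gamma'$ such that $\Lambda^t=W_\fk^t$ for all $t\in\R$.
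\end{proposition}

\begin{proof}
The space of isotropic Jacobi fields has dimension $n+\dim W_\fk$. So its intersection $\Lambda$ with $W_\fk^\omega$ has dimension at least $n$. By Lemma \ref{green}, $\Lambda$ is Lagrangian and contains every bounded field of $W_\fk^\omega$. One such field is $\gamma'$. Hence $\gamma$ is an integral curve of a Killing field, and Lemma \ref{recur} applies.
\end{proof}

To treat conjugate points which are isotropic but not strictly so, we refine Warner's description of regular conjugate points \cite{Wa} by means of the momentum.

\begin{proposition}\label{dich}
For almost every $u\in\fm$, each conjugate point $\gamma_u(t)$, $t>0$, satisfies one of the following:
\begin{enumerate}
\item[{\rm (A)}] it has multiplicity one and is not isotropic;
\item[{\rm (B)}] for each non-zero $J_\xi\in L^t$ there is an arc of an ellipse in $\fm$, passing through $tu$ with tangent $\xi$, on which $\Exp$ is constant.
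\end{enumerate}
\end{proposition}

\begin{proof}
The critical set $\Sigma$ of $\Exp$ is a proper, $K$-invariant analytic subset of $\fm$. Outside a countable union of submanifolds of dimension at most $n-2$, it is locally a hypersurface along which the ranks of $d\Exp$ and $d(\Exp|_\Sigma)$ are constant. Almost every ray avoids this union. Let $y=tu$ be a point of $\Sigma$ on such a ray, and put
\[
N=\ker d\Exp_y=\{\xi\mid J_\xi\in L^t\},\qquad d=\dim(N\cap T_y\Sigma).
\]
Near $y$, the map $\Exp|_\Sigma$ is a submersion with connected $d$-dimensional fibres onto a submanifold $C$ of codimension $d+1$. Let $F$ be the fibre through $y$, and let $p=\Exp y$.

For $z\in\fm$ put $w(z)=\gamma_z'(1)$. The Gauss lemma states that $\langle w(z),d\Exp_z\zeta\rangle=\langle z,\zeta\rangle$. So $\frac12|z|^2$ is constant on the fibres and defines a function $f$ on $C$. Moreover, for $z\in F$ the projection of $w(z)$ to $T_pC$ is $\grad_pf$. Thus $w(F)$ lies in
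\[
\mathcal S=\{w\in\grad_pf+(T_pC)^\perp\mid |w|=|y|\},
\]
which is a round $d$-sphere or the single point $\grad_pf$. Since $\mu(w(z))=z$, the map $w|_F$ is an embedding.

Suppose that $N\not\subset T_y\Sigma$. Then $\dim N=d+1$, and the image of $d\Exp_y$ is $T_pC$. Hence $w(y)=d\Exp_y(y)$ lies in $T_pC$. So $\mathcal S$ is a point, $d=0$ and $\dim N=1$. An isotropic $J_\xi$ has $\xi\in[\fk,u]\subset T_y\Sigma$. So (A) holds.

Suppose that $N\subset T_y\Sigma$. Then $N=T_yF$, and $w(F)$ is open in the sphere $\mathcal S$. The injective linear map $\mu|_{T_pM}$ sends arcs of great circles in $w(F)$ to arcs of ellipses in $F$. So (B) holds.
\end{proof}

\section{Geodesics and frequencies on geodesic orbit spaces}\label{sgo}

In this section $M$ is a compact geodesic orbit space. Denote by $\fg_u$ and $\fk_u$ the centralizers of $u$ in $\fg$ and $\fk$. Call $u\in\fm\setminus\{0\}$ \emph{generic} if both have the least dimension attained on $\fm$. Almost every vector is generic.

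Fix a generic $u$. Let $\fz$ be the centre of $\fg_u$, let $\ft\supset\fz$ be a maximal abelian subalgebra of $\fg$, and let $\mathcal W$ be its Weyl group. Put $\fa=\fg_u\cap\fk_u^\perp$.

We call a map \emph{algebraic} if it is analytic and semi-algebraic. Let $g$ range over a small algebraic transversal to the centralizer of $u$ at the identity $e\in G$, and let $y$ range over $\fg_u$. Then $(g,y)\mapsto\Ad(g)y$ is a local diffeomorphism at $(e,u)$. So, on a small convex open cone $U\subset\fm$ of generic vectors around $u$,
\begin{equation}\label{diag}
x=\Ad(g(x))\lambda(x),\qquad g(u)=e,\quad\lambda(u)=u,
\end{equation}
where $g$ and $\lambda$ are algebraic and homogeneous of degrees $0$ and $1$. The centralizer of $\lambda(x)$ is contained in $\fg_u$ and has the same dimension. Hence $\lambda(x)\in\fz$.

For $Y\in\ft$ and $x\in U$ put
\[
Y_x=\Ad(g(x))Y,\qquad I_Y(x)=(Y,\lambda(x)).
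\]
Differentiating (\ref{diag}) shows that $d\lambda_x\xi$ is the orthogonal projection of $\Ad(g(x))^{-1}\xi$ onto $\fg_u$. Therefore
\begin{equation}\label{dI}
[Y_x,x]=0,\qquad (Y,d\lambda_x\xi)=(Y_x,\xi),\qquad\ker d\lambda_x=\fm\cap[\fg,x].
\end{equation}
The image of $d\lambda_u$ is $\fa$, so that $\fa\subset\fz$. The rank of $d\lambda_x$ is $\dim\fg_x-\dim\fk_x=\dim\fa$.

The next lemma is closely related to Knop's results on the moment map of a cotangent bundle \cite{Kn}. We give a direct proof.

\begin{lemma}\label{quad}
We have $\lambda(U)\subset\fa$, and there is a quadratic form $h$ on $\fa$ such that $|x|^2=h(\lambda(x))$ on $U$.
\end{lemma}

\begin{proof}
Let $\gamma_x(t)=(\exp tX)o$. By Lemma \ref{orbit}, $\langle x,\xi\rangle=(X,\xi)=0$ for $\xi\in\fm\cap[\fg,x]$. So the differential of $H(x)=|x|^2$ vanishes on $\ker d\lambda_x$. Extend $H$ and $\lambda$ holomorphically to a neighbourhood of $u$ in $\fm_\C$. There $\lambda$ still has constant rank $\dim\fa$, and $H$ is locally constant on its fibres.

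Let $\fn\subset\fg_\C$ be the sum of the eigenspaces of $\ad u$ with eigenvalues $i\theta$, $\theta>0$. Its orthogonal for the bilinear extension of $(\cdot,\cdot)$ is $(\fg_u)_\C+\fn$. Suppose that $A=A_0+\sum_{\theta>0}A_\theta$ lies in this space and in $\fk_\C$. As $u\perp\fk$,
\[
0=(u,[A,\bar A])=([u,A],\bar A)=i\sum_{\theta>0}\theta\,(A_\theta,\bar A_\theta).
\]
Hence $A\in(\fk_u)_\C$. So $\fa$ is orthogonal to $\fk_\C\cap\fn^\perp$, that is, $\fa\subset\fm_\C+\fn$. We may therefore choose a linear map $s\colon\fa_\C\to\fm_\C$ with $s(Y)\in Y+\fn$ and $s(u)=u$.

As $\tau\to+\infty$, the vector $\Ad(\exp i\tau u)s(Y)$ tends to $Y$. So the invariant polynomials of $\fg$ take the same values at $Y$, $s(Y)$ and $\lambda(s(Y))$, for $Y$ near $u$. By Chevalley's theorem, $\lambda(s(Y))=wY$ for some $w\in\mathcal W$. Both vectors are near $u$, so $w$ fixes $u$ and hence fixes $\fz$ pointwise. Thus $\lambda(s(Y))=Y$.

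It follows that $s(\fa_\C)$ is a transversal to the fibres of $\lambda$ at $u$. So $\lambda(x)\in\fa_\C$ and $H(x)=H(s(\lambda(x)))$ for $x$ near $u$. The quadratic form $h=H\circ s$ is real on $\fa$, because $\lambda$ maps real neighbourhoods of $u$ onto open subsets of $\fa$. Both assertions extend to $U$ by analyticity.
\end{proof}

The form $h$ may be degenerate or indefinite. Write its polarization as $h(Y,Y')=(\eta Y,Y')$, where $\eta$ is a symmetric endomorphism of $\fa$. Define the \emph{frequency map}
\[
\varphi=\eta\circ\lambda\colon U\to\fa .
\]
Differentiating $|x|^2=h(\lambda(x))$ and using (\ref{dI}) gives $\langle x,\xi\rangle=(\varphi(x)_x,\xi)$. By Lemma \ref{orbit},
\begin{equation}\label{geod}
\gamma_x(t)=g(x)\exp(t\varphi(x))\,g(x)^{-1}o .
\end{equation}
Differentiating in $x$, we obtain along $\gamma_x$
\begin{equation}\label{jac}
J_\xi(t)=t\,\big((d\varphi_x\xi)_x\big)^*+\text{a bounded vector field}.
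\end{equation}
Consider the following spaces of Jacobi fields along $\gamma_x$:
\[
W_x=\{J_\xi\mid d\varphi_x\xi=0\},\qquad Z_x=\{(Y_x)^*\mid Y\in\eta(\fa)\}.
\]

\begin{lemma}\label{lagr}
The space $W_x$ consists of all bounded fields of $L$. Fields in $Z_x$ have constant inner products with each other, and evaluation at $0$ maps $Z_x$ isomorphically onto the Riemannian orthogonal complement of $\ker d\varphi_x$. The sum $W_x\oplus Z_x$ is Lagrangian.
\end{lemma}

\begin{proof}
The elements $Y_x$, $Y\in\fa$, commute with $\varphi(x)_x$. So their Killing fields have constant inner products along $\gamma_x$. By (\ref{dI}), $\langle(Y_x)^*_o,\xi\rangle=(Y,d\lambda_x\xi)$. As $d\lambda_x$ maps onto $\fa$, the vector $(Y_x)^*_o$ is non-zero for $Y\in\fa\setminus\{0\}$. With (\ref{jac}) this gives the first assertion.

The same formula shows that $\xi$ is orthogonal to the values of $Z_x$ at $0$ exactly when $\eta\,d\lambda_x\xi=0$. So $W_x\oplus Z_x$ has dimension $n$. It is null by (\ref{omega}).
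\end{proof}

\begin{lemma}\label{trans}
If $\Exp$ is constant on an arc of an ellipse passing through $x\in U$ with tangent $\xi$, then $d\varphi_x\xi=0$.
\end{lemma}

\begin{proof}
We recall a classical fact. If $\theta_1,\dots,\theta_m$ are germs of algebraic functions of one variable with non-constant differences, then the $e^{i\theta_j}$ are linearly independent over the algebraic functions. Indeed, divide a shortest relation by its first term and differentiate. The new relation is shorter, hence trivial, and so some $e^{i(\theta_j-\theta_l)}$, $j\neq l$, is algebraic. But this function has an essential singularity at any pole of $\theta_j-\theta_l$ on its compact Riemann surface.

Embed $M$ equivariantly in a unitary representation of $G$, sending $o$ to a vector $v$. Let $\pi_\chi$ be the projections onto the weight spaces of $\ft$. Parametrize the arc rationally as $z(s)$, with $z(0)=x$ and $z'(0)=\xi$. By (\ref{geod}),
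\[
\gamma_{z(s)}(t)=\sum_\chi e^{it\theta_\chi(s)}v_\chi(s),
\]
where $\theta_\chi=\chi(\varphi(z))$ and $v_\chi=g(z)\pi_\chi g(z)^{-1}v$ are algebraic in $s$. For each $s$ the vectors $v_\chi(s)$ are mutually orthogonal.

For $t=1$ the sum is constant. Collect the terms whose exponents differ by constants. By the fact above, each group with non-constant exponents has sum zero. By orthogonality, all its $v_\chi$ vanish identically. So only constant $\theta_\chi$ occur, and $J_\xi=\partial_s\gamma_{z(s)}|_{s=0}$ is bounded. Now apply Lemma \ref{lagr}.
\end{proof}

The last two lemmas use the algebraic conjugates of $\lambda$. For $Y\in\ft$, Chevalley's theorem shows that
\begin{equation}\label{poly}
\prod_{w\in\mathcal W}\big(T-I_{wY}(x)\big)
\end{equation}
extends to a homogeneous polynomial in $(T,x)\in\R\times\fm$. Its roots in $T$ are real for every $x\in\fm$, since $x$ is conjugate to an element of $\ft$. Hence the $I_Y$ are integral over $\R[\fm]$. Inside the field of meromorphic functions on $U$ they generate a finite Galois extension of $\R(\fm)$. Let $\Gamma$ be its Galois group.

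Each $\sigma\in\Gamma$ fixes the $\mathcal W$-invariant polynomials in $\lambda$, and these separate orbits. So $\sigma\lambda=w_\sigma\lambda$ for some $w_\sigma\in\mathcal W$. Applying $\sigma$ to the relations of Lemma \ref{quad}, we see that $\sigma\lambda$ takes values in $\fa$ and that $h(\sigma\lambda)=h(\lambda)$.

\begin{lemma}\label{garding}
If $h$ is positive semi-definite, then $h(d\lambda_x\xi)\le|\xi|^2$ for all $x\in U$ and $\xi\in\fm$.
\end{lemma}

\begin{proof}
By continuity we may assume that each function $h(\lambda-\sigma\lambda)$, $\sigma\in\Gamma$, either vanishes identically or is non-zero at $x$. Keep $x$ fixed and put $f=I_{\varphi(x)}=h(\lambda(x),\lambda(\cdot))$. Its conjugates are $\sigma f=h(\lambda(x),\sigma\lambda(\cdot))$.

If $h(\lambda-\sigma\lambda)\equiv0$, then $\sigma f=f$, because $h$ is semi-definite. Otherwise
\[
f(x)-\sigma f(x)=\tfrac12h\big(\lambda(x)-\sigma\lambda(x)\big)>0 .
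\]
So, near $x$, the function $f$ is the largest root of its minimal polynomial $P$ over $\R(\fm)$.

By Gauss's lemma, $P$ divides the polynomial (\ref{poly}) for $Y=\varphi(x)$ in $\R[\fm][T]$. So $P$ is homogeneous, monic in $T$, and has only real roots at each point of $\fm$. By G{\aa}rding's theorem \cite{Ga}, the largest root of such a polynomial is a convex function on $\fm$. Hence $d^2f_x(\xi,\xi)\ge0$. Differentiating the identity of Lemma \ref{quad} twice gives
\[
|\xi|^2=h(d\lambda_x\xi)+h\big(\lambda(x),d^2\lambda_x(\xi,\xi)\big)=h(d\lambda_x\xi)+d^2f_x(\xi,\xi).\qedhere
\]
\end{proof}

\begin{lemma}\label{closed}
Let $n\ge2$. If $d\varphi_x\xi=0$ whenever $x\in U$ and $\langle x,\xi\rangle=0$, then all unit-speed geodesics of $M$ are periodic, with a common period.
\end{lemma}

\begin{proof}
By homogeneity, $\varphi(x)=|x|Y_0$ for a fixed $Y_0\in\fa$. Then $I_{Y_0}(x)=|x|$. So $\sigma I_{Y_0}=\varepsilon(\sigma)I_{Y_0}$ for a character $\varepsilon\colon\Gamma\to\{\pm1\}$. For $Y\in\ft$ put
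\[
Y'=\sum_{\sigma\in\Gamma}\varepsilon(\sigma)w_\sigma^{-1}Y,\qquad\text{so that}\qquad I_{Y'}=\sum_{\sigma\in\Gamma}\varepsilon(\sigma)\,\sigma I_Y .
\]
The functions $q_1=I_{Y'}I_{Y_0}$ and $q_2=I_{Y'}^2$ are $\Gamma$-invariant and integral over $\R[\fm]$. So they are polynomials, and in fact quadratic forms. They satisfy $q_1^2=|x|^2q_2$. Since $|x|^2$ is irreducible in $\R[\fm]$, it divides $q_1$. Hence $I_{Y'}=c(Y)|x|$, where $c$ is a linear form on $\ft$ with $c(Y_0)=|\Gamma|$.

The lattice $\{Y\in\ft\mid\exp Y=e\}$ spans $\ft$ and is $\mathcal W$-invariant. Choose $Y$ in it with $c=c(Y)\ne0$. Then $\exp Y'=e$. By (\ref{dI}) and Lemma \ref{orbit}, the geodesic with initial vector $cx/|x|$, $x\in U$, is $(\exp tY'_x)o$. It has period $1$. By analyticity, so has every geodesic of speed $|c|$.
\end{proof}

\section{Existence of non-isotropic conjugate points}

\subsection{Geodesic orbit spaces}
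We keep the notation of Section \ref{sgo}.

\begin{proposition}\label{par}
Let $x\in U$ and suppose that $W_x$ is almost complete. Then the fields in $Z_x$ are parallel along $\gamma_x$, and $d\varphi_x(\nabla_xX^*)=0$ for all $X\in\fg$.
\end{proposition}

\begin{proof}
Write $W=W_x$, $Z=Z_x$ and $\Lambda=W\oplus Z$. By Lemmas \ref{lagr} and \ref{recur}, $\Lambda^t=W^t$ for all $t$. So, by (J3), the map
\[
E_t\colon Z\to\mathcal H_t,\qquad E_tV=\bar V(t),
\]
is an isomorphism for all $t$.

Fix $V_0\in Z$ and put $\xi=V_0(0)$. Write $\bar J_\xi(t)=E_tc(t)$, where $c$ is a smooth curve in $Z$. Let $\ell$ be the linear form $\ell(V)=\omega(J_\xi,V)=\langle\xi,V(0)\rangle$ on $Z$. Since $Z$ is null, computing $\omega$ in $\mathcal H$ gives
\[
\ell(V)=\langle E_tc'(t),E_tV\rangle,\qquad V\in Z .
\]
Apply this to $V=c'(t)$ and to $V=V_0$, and recall that $|V_0(t)|=|\xi|$. We get
\begin{equation}\label{ineq}
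\ell(c')=|E_tc'|^2\ge2\langle E_tc',E_tV_0\rangle-|E_tV_0|^2=|\xi|^2+|V_0-\bar V_0|^2 .
\end{equation}

Let $V_1=((d\varphi_x\xi)_x)^*\in Z$. By (\ref{jac}), $J_\xi-tV_1$ is bounded, and by (\ref{dI}), $\ell(V_1)=h(d\lambda_x\xi)$. The Gram determinant of a basis of $\Lambda$ is a non-zero trigonometric polynomial. So there is a sequence $t_j\to\infty$ along which the evaluation maps $\Lambda\to T_{\gamma_x(t_j)}M$ have uniformly bounded inverses. The element of $\Lambda$ which takes the value $J_\xi(t_j)-t_jV_1(t_j)$ at $t_j$ has $Z$-component $c(t_j)-t_jV_1$. This component is therefore bounded. Integrating (\ref{ineq}) over $[0,t_j]$ and dividing by $t_j$, we obtain
\begin{equation}\label{twist}
h(d\lambda_x\xi)\ge|\xi|^2+\limsup_{j\to\infty}\frac1{t_j}\int_0^{t_j}|V_0-\bar V_0|^2\,dt .
\end{equation}

As $V_0$ ranges over $Z$, the vector $\xi$ ranges over a complement of $\ker d\varphi_x$ in $\fm$. So $d\lambda_x\xi$ ranges over a complement of $\ker\eta$ in $\fa$. Thus (\ref{twist}) shows that $h$ is positive semi-definite. Lemma \ref{garding} now forces the upper limit in (\ref{twist}) to be zero.

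For $J\in W$, the trigonometric polynomial $\langle V_0,J\rangle=\langle V_0-\bar V_0,J\rangle$ then has mean square zero. So it vanishes. Hence $\langle V_0,J\rangle$ is constant for every $J\in\Lambda$. Together with $\omega(V_0,J)=0$, this gives $\langle V_0',J\rangle=0$. The values of $\Lambda$ span the tangent space at almost all times, so $V_0'=0$.

Finally, write $V_0=(Y_x)^*$. For $X\in\fg$,
\[
\langle\nabla_xX^*,V_0(0)\rangle=\omega(X^*,V_0)=-(x,[X,Y_x])=0 .
\]
By Lemma \ref{lagr}, $\nabla_xX^*\in\ker d\varphi_x$.
\end{proof}

\begin{proposition}\label{irr}
Theorem \ref{A} holds if $M$ is simply connected and irreducible.
\end{proposition}

\begin{proof}
Suppose not. The generic vectors are covered by countably many cones $U$ as in Section \ref{sgo}. So one of them contains a set $U_0$, not of measure zero, with the following property. For $x\in U_0$, Proposition \ref{dich} applies to $\gamma_x$, and $]0,\infty[$ contains arbitrarily long intervals without conjugate points of type (A).

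At a conjugate point of type (B) we have $L^t\subset W_x$, by Lemma \ref{trans} and the homogeneity of $\varphi$. So $W_x$ is almost complete for $x\in U_0$. By Proposition \ref{par}, $d\varphi_x(\nabla_xX^*)=0$ on $U_0$ for all $X\in\fg$. By analyticity this holds on $U$.

Thus $\varphi$ is annihilated by the linear vector fields $x\mapsto\nabla_xX^*$, and hence by their brackets. By (H1) it is annihilated by the holonomy algebra. By (H2) the hypothesis of Lemma \ref{closed} holds, so all geodesics are periodic with a common period. A simply connected homogeneous Riemannian manifold with this property is isometric to a compact rank one symmetric space \cite[Ch.~7, Theorem 7.55]{Be}. This is a contradiction.
\end{proof}

\subsection{Spaces of non-negative curvature}

\begin{proposition}\label{hol}
Let $M$ be compact, homogeneous and of non-negative sectional curvature. If $W_\fk$ is almost complete along $\gamma_u$, then the orbit of $u$ under the restricted holonomy group is contained in its orbit under the identity component of $K$.
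\end{proposition}

\begin{proof}
Let $\Lambda$ be given by Proposition \ref{strict}. Its fields having a zero are exactly those of $W_\fk$. By (J4), $\Lambda=W_\fk\oplus Z$, where $Z$ consists of parallel fields. Since $\Lambda$ is Lagrangian, the values of $Z$ at $0$ form the Riemannian orthogonal complement of $[\fk,u]$.

For $X\in\fg$ and $V\in Z$, the bounded function $\langle X^*,V\rangle$ has the constant derivative $\omega(X^*,V)=\langle\nabla_uX^*,V(0)\rangle$. This constant must be zero. So $\nabla_uX^*$ lies in $[\fk,u]=T_u(K\cdot u)$.

The family of linear vector fields $x\mapsto\nabla_xX^*$ is $K$-invariant. Hence these fields, and their brackets, are tangent to $K\cdot u$ at all its points. The result follows from (H1).
\end{proof}

\subsection{Exceptional geodesics}

\begin{example}\label{ex1}
Consider $\C P^{2m+1}=Sp(m+1)/(Sp(m)\times U(1))$ with its non-symmetric normal metric, normalized as in \cite[Section 4.1]{GN} with $\kappa=1$. Take a unit-speed geodesic in a fibre of the projection onto $\mathbb HP^m$. The Jacobi equation splits into a vertical and a horizontal part. By the computations in \cite{GN}, the vertical part gives isotropic conjugate points at the multiples of $\pi/\sqrt8$. The horizontal part gives conjugate points at the multiples of $\sqrt2\,\pi=4\pi/\sqrt8$. So every conjugate point on this geodesic is isotropic.
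\end{example}

\begin{example}\label{ex2}
We construct an irreducible, non-symmetric homogeneous metric having a geodesic with only strictly isotropic conjugate points. Let
\[
M=(Sp(1)\times Sp(1))/\{(e^{si},e^{si})\mid s\in\R\},
\]
which is diffeomorphic to $S^2\times S^3$. Formula (\ref{omega}) and Lemma \ref{orbit} are valid for this transitive group, with the standard inner product on $\operatorname{Im}\mathbb H\oplus\operatorname{Im}\mathbb H$. The elements of $\fm$ are $\xi=(ri+\zeta_1,-ri+\zeta_2)$, where $r\in\R$ and $\zeta_1,\zeta_2\in\R j+\R k$. Take the invariant metric given, under the momentum identification, by
\[
|\xi|^2=r^2+(\zeta_1,\zeta_1)+6(\zeta_1,\zeta_2)+10(\zeta_2,\zeta_2).
\]
For $u=(j,0)$ and $X=(j,3j)$, Lemma \ref{orbit} gives $\gamma_u(t)=(\exp tX)o$.

Put $A=(i,i)$ and $W=\R A^*$. Let $\Lambda$ consist of the fields $Y^*$, where $Y=aA+bX+(0,y)$ with $a,b\in\R$ and $y\in\operatorname{Im}\mathbb H$. By (\ref{omega}), $\Lambda$ is null. The field $Y^*$ vanishes at $\gamma_u(t)$ exactly when $\Ad(\exp(-tX))Y\in\R A$. The first component of this condition gives $b=0$ and $a\sin2t=0$. If $\sin2t=0$, then $\Ad(\exp(-tX))A=\pm A$. So $y=0$ in all cases.

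Thus $\Lambda$ is Lagrangian and $\Lambda^t=W^t$ for all $t$. By (J1), $\ind_L-\ind_W\le4$ on every interval. The time $t=0$ already contributes $4$. So $L^t=W^t$ for $t\ne0$, and all conjugate points on $\gamma_u$ are strictly isotropic.

If $M$ were reducible, its factors would have dimensions $2$ and $3$, and one of the two groups $Sp(1)$ would act trivially on the first. The distribution orthogonal to the orbits of that group would then be integrable. These two distributions are given at $o$ by the Killing fields of $(\zeta,3\zeta)$ and of $(3\zeta,10\zeta)$, where $\zeta\in\R j+\R k$. Neither space forms a subalgebra together with $\R A$, since the brackets for $\zeta=j,k$ are $(2i,18i)$ and $(18i,200i)$. So $M$ is irreducible. It is not symmetric, because $\pi_2(M)$ is infinite, unlike $\pi_2(S^5)$ and $\pi_2(SU(3)/SO(3))$.
\end{example}

\begin{proof}[Proof of Theorem \ref{A}]
Every $Y\in\fg$ orthogonal to $\fk+[\fg,\fg]$ defines a closed $G$-invariant one-form $\alpha$ on $M$, by $\alpha(X^*)=(Y,X)$. Geodesics are orbits, so $\alpha(\gamma')$ is constant along each of them. The dual vector field is therefore Killing. As $\alpha$ is closed, it is parallel. The common kernel of these forms is tangent to the orbits of the semisimple part of $G$, which are compact with finite fundamental group. Hence $\tilde M$ is the product of a Euclidean space and a compact manifold.

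So $\tilde M=M_1\times M'$, where $M_1$ is compact, simply connected, irreducible and not symmetric. Killing fields of $\tilde M$ split along this product \cite[Ch.~VI, Theorem 3.5]{KN}. In particular, $M_1$ is a geodesic orbit space, and Proposition \ref{irr} applies to it.

For almost every $u=(u_1,u')$, the geodesics $\gamma_{u_1}$ and $\gamma_{u'}$ have no common conjugate time $t>0$. Indeed, if $u'$ and the direction of $u_1$ are fixed, only countably many lengths of $u_1$ are excluded. For such $u$, a non-isotropic conjugate point of multiplicity one on $\gamma_{u_1}$ gives one on $\gamma_u$. It remains non-isotropic in $M$, since Killing fields of $M$ lift to $\tilde M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $W_\fk$ is almost complete for a set of initial vectors which is not of measure zero. By Proposition \ref{strict}, the corresponding geodesics are orbits.

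Let $f$ be a $K$-invariant polynomial on $\fm$, extended to a $G$-invariant function on $TM$. Its derivative along the geodesic flow is analytic and vanishes at those vectors. So it vanishes identically. Such polynomials separate the $K$-orbits, and so the geodesic flow preserves every $G$-orbit in $TM$. At each point of $TM$, therefore, the geodesic spray agrees with the vector field induced by some $X\in\fg$. The two flows commute, so they have the same trajectory through that point.

Thus $M$ is a geodesic orbit space. A non-isotropic conjugate point is not strictly isotropic, so this contradicts Theorem \ref{A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}]
Let $W_\fk$ be almost complete along $\gamma_u$. Suppose that $u$ has a non-zero component $u_1$ in a non-symmetric irreducible factor $M_1$ of $\tilde M$. By (H2), the holonomy orbit of $u$ projects onto the sphere through $u_1$ in the tangent space of $M_1$.

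The identity component of $K$ acts on $\tilde M$ with a fixed point over $o$, and it preserves the factors. By Proposition \ref{hol}, it is transitive on that sphere. So $M_1$ is two-point homogeneous, and hence symmetric (see \cite{Sz}). This contradiction proves the first assertion.

Now let $M$ be simply connected and let $\gamma$ be tangent to $M_s$. The components of a Jacobi field in the other factors are affine functions of $t$. So a Jacobi field with two zeros is tangent to $M_s$, and it is isotropic by \cite{BS}.
\end{proof}

\begin{thebibliography}{DDK}

\bibitem[Be]{Be} A.~L. Besse, \emph{Manifolds all of whose geodesics are closed}, Ergeb. Math. Grenzgeb. 93, Springer, 1978.

\bibitem[BS]{BS} R. Bott and H. Samelson, Applications of the theory of Morse to symmetric spaces, \emph{Amer. J. Math.} 80 (1958), 964--1029.

\bibitem[Ch1]{Ch1} I. Chavel, Isotropic Jacobi fields, and Jacobi's equations on Riemannian homogeneous spaces, \emph{Comment. Math. Helv.} 42 (1967), 237--248.

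\bibitem[Ch2]{Ch2} I. Chavel, A class of Riemannian homogeneous spaces, \emph{J. Differential Geom.} 4 (1970), 13--20.

\bibitem[DDK]{DDK} J.~C. D\'iaz-Ramos, M. Dom\'inguez-V\'azquez and A. Kollross, On homogeneous manifolds whose isotropy actions are polar, arXiv:1805.03619.

\bibitem[Ga]{Ga} L. G{\aa}rding, An inequality for hyperbolic polynomials, \emph{J. Math. Mech.} 8 (1959), 957--965.

\bibitem[GD]{GD} J.~C. Gonz\'alez-D\'avila, Isotropic Jacobi fields on compact $3$-symmetric spaces, \emph{J. Differential Geom.} 83 (2009), 273--288.

\bibitem[GN]{GN} J.~C. Gonz\'alez-D\'avila and A.~M. Naveira, Existence of non-isotropic conjugate points on rank one normal homogeneous spaces, arXiv:1203.4676.

\bibitem[GS]{GS} J.~C. Gonz\'alez-D\'avila and R.~O. Salazar, Isotropic Jacobi fields on naturally reductive spaces, \emph{Publ. Math. Debrecen} 66 (2005), 41--61.

\bibitem[Go]{Go} C. Gorodski, Jacobi fields on normal homogeneous Riemannian manifolds, arXiv:math/0506071.

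\bibitem[Gr]{Gr} L.~W. Green, A theorem of E. Hopf, \emph{Michigan Math. J.} 5 (1958), 31--34.

\bibitem[He]{He} E. Heintze, On homogeneous manifolds of negative curvature, \emph{Math. Ann.} 211 (1974), 23--34.

\bibitem[Kn]{Kn} F. Knop, Weylgruppe und Momentabbildung, \emph{Invent. Math.} 99 (1990), 1--23.

\bibitem[KN]{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of differential geometry I}, Interscience, 1963.

\bibitem[Ko]{Ko} B. Kostant, Holonomy and the Lie algebra of infinitesimal motions of a Riemannian manifold, \emph{Trans. Amer. Math. Soc.} 80 (1955), 528--542.

\bibitem[Ly]{Ly} A. Lytchak, Notes on the Jacobi equation, \emph{Differential Geom. Appl.} 27 (2009), 329--334; arXiv:0708.2651.

\bibitem[LT]{LT} A. Lytchak and G. Thorbergsson, Variationally complete actions on nonnegatively curved manifolds, \emph{Illinois J. Math.} 51 (2007), 605--615.

\bibitem[Si]{Si} J. Simons, On the transitivity of holonomy systems, \emph{Ann. of Math.} 76 (1962), 213--234.

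\bibitem[Sz]{Sz} Z.~I. Szab\'o, A short topological proof for the symmetry of $2$ point homogeneous spaces, \emph{Invent. Math.} 106 (1991), 61--64.

\bibitem[Wa]{Wa} F.~W. Warner, The conjugate locus of a Riemannian manifold, \emph{Amer. J. Math.} 87 (1965), 575--604.

\bibitem[Wi]{Wi} B. Wilking, A duality theorem for Riemannian foliations in nonnegative sectional curvature, \emph{Geom. Funct. Anal.} 17 (2007), 1297--1320; arXiv:math/0606190.

\bibitem[Zi]{Zi} W. Ziller, The Jacobi equation on naturally reductive compact Riemannian homogeneous spaces, \emph{Comment. Math. Helv.} 52 (1977), 573--590.

\end{thebibliography}

\end{document}
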